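# Expansion of 1D polarized superfluids: A power law for the amplification of the FFLO signal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the spin density modulation of the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state evolves when a large one-dimensional Fermi gas is released from a harmonic trap. At any attraction and partial polarization, the contrast scales with atom number as $N^{-\nu}$, where $\nu$ is fixed by the local Bethe ansatz dressed charges. In the trap $1<\nu<2$. The expansion drives $\nu$ to its smallest possible value, 1, and so amplifies the signal by a power of $N$. We obtain the final amplitude without adjustable parameters and evaluate it at strong and weak coupling. The derivation uses quantum generalized hydrodynamics, and microscopic perturbation theory independently reproduces its weak-coupling result.

---

A superconductor with mismatched Fermi surfaces can keep its pairing by giving the pairs a finite momentum. This is the FFLO state [1]. In one dimension (1D) it occupies the partially polarized phase of the attractive Fermi gas [2]. The boundaries of that phase have been measured [3], but trapped density profiles show no clear trace of the order, so expansion has been proposed as a probe [4,5]. Lu *et al.* [5] simulated 40 atoms and saw spin density modulations grow at the nodes of the pair field. They attributed the growth to the rising effective coupling of a thinning gas. Bolech *et al.* [6] then found that on a lattice the pairs and excess atoms separate and the nodes disappear. They left small polarizations open and expected separation in the continuum too. To our knowledge, the dependence of the modulations on particle number and their fate at long times have not been determined. We show here that in the continuum they survive indefinitely, and that expansion amplifies them by a power of the particle number.

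We build on several known results. Lee and Guan [7] expressed the equilibrium exponents of the FFLO phase through dressed charges (see also [8]). Brun and Dubail [9] obtained the Friedel oscillations of a trapped Bose gas from a Gaussian field theory. Ruggiero *et al.* [10] extended that theory out of equilibrium, as quantum generalized hydrodynamics. Long-time profiles are known to measure the distribution of Bethe rapidities [6,11], whose oscillations are those of free fermions in the hard-core Bose gas [12]. The new object here is the oscillating part of the profile of the interacting Fermi gas, at all times.

We consider $N=N_\uparrow+N_\downarrow$ fermions with attraction $g_{\rm 1D}=-c<0$. In trap units $\hbar=m=\omega_z=1$,

$$H=\sum_i\frac{p_i^2+z_i^2}{2}-c\sum_{i\in\uparrow,\,j\in\downarrow}\delta(z_i-z_j).\tag{1}$$

The gas starts in its ground state, and the trap is removed at $t=0$. There are $M=N_\uparrow-N_\downarrow=PN$ excess atoms, and the spin density is $S=\rho_\uparrow-\rho_\downarrow$. We take $N$ large at fixed $0<P<1$ and fixed $c/\sqrt N$. Lengths and momenta then scale as $\sqrt N$, and the local coupling $\gamma=c/\rho$ is independent of $N$.

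The local state consists of two Fermi seas of rapidities [13], one of unpaired atoms ($u$) and one of bound pairs ($b$). In the trap they are $|k|<B(z)$ and $|k|<Q(z)$, and the FFLO core is the central region where both are present [2]. Let $\chi_u,\chi_b$ be their indicator functions, and let $A$ be convolution with $a(k)=(c/2\pi)/(k^2+c^2/4)$. The dressed charge of an unpaired atom solves

$$\xi_u=1-A\chi_b\xi_b,\qquad \xi_b=-A\chi_u\xi_u-A^2\chi_b\xi_b .\tag{2}$$

We label the four Fermi points by $e$ and write $\xi_e$ for the values there.

Our calculations use the standard large-$N$ effective theory, which has three ingredients:

1. The mean state obeys the local density approximation in the trap and zero-entropy generalized hydrodynamics after release [14].
2. Its fluctuations are quantized linear sound waves, initially in their ground state [9,10].
3. Local operators have Haldane's harmonic expansion [15], with the coefficients of the local homogeneous gas.

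We assume this framework and do not derive it from Eq. (1). The results below are derived within it in the Supplementary material.

To identify the FFLO signal, let $\mathcal N(z,t)$ be the smoothed operator counting excess atoms to the left of $z$. The two leading components of the pair field carry factors $e^{\pm i\pi\mathcal N}$, with wave numbers $\pm q=\pm\pi\bar S$ [7]. Bars denote smooth mean values. Their interference term $e^{2\pi i\mathcal N}$ appears in the spin density, with one period per node of the pair field:

$$S=\bar S\,\big[1-C\cos(2\pi\bar{\mathcal N}+\delta)\big]+\text{other harmonics}.\tag{3}$$

Here $C$ is the contrast and $\delta$ is a slowly varying phase. We consider points inside the core where each sea is a single interval. This covers the whole interior of the core initially and at late times. We find the following.

- At fixed $z/\sqrt N$ and $t$,
$$C\propto N^{-\nu},\qquad \nu(z,t)=\tfrac12\sum_e\xi_e^2 .\tag{4}$$

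- In the trap, $1<\nu<2$ at every finite coupling. The ordinary Friedel harmonic, of wave number $2\pi\bar\rho_\downarrow$, has an exponent below 1. Unless its coefficient vanishes, it masks the FFLO signal.

- At all times $\nu\ge1$. At late times
$$\nu=1+\frac{16\,\bar S\,\bar\rho_\uparrow}{c^2}+O(t^{-3}),\tag{5}$$
so $\nu-1$ decays as $t^{-2}$. *The expansion multiplies the central contrast by at least a constant times $N^{\nu_0-1}$*, where $\nu_0=\nu(0,0)>1$.

- As $t\to\infty$, the FFLO harmonic is the only oscillation left at relative order $1/N$:
$$t\,S(kt,t)\to W_u(k)-\frac{\mathcal F(k)}{\pi}\cos 2\pi\bar{\mathcal N}(k).\tag{6}$$
Here $W_u$ is the smooth distribution of unpaired rapidities in the trap, and $\bar{\mathcal N}(k)=\int^k W_u$. The amplitude $\mathcal F$ is strictly positive and is given by Eq. (7).

The mechanism is a change of Debye-Waller factor. Zero-point motion blurs the lattice of excess atoms by the factor $\exp(-2\pi^2\,{\rm Var}\,\mathcal N)$. Each Fermi point contributes $\xi_e^2\ln N/4\pi^2$ to this variance. In the dense gas, sound waves of both seas displace the excess atoms. After expansion, those atoms are sorted by their conserved rapidities. Only their own two Fermi points then contribute to the logarithm, each with unit weight.

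The final amplitude is determined by the trapped state alone. Let $D$ be the generator of its sound waves, Eq. (S10). Let $w_k$ be the dressed charge that counts unpaired rapidities below $k$, evaluated at the Fermi points throughout the trap. Then

$$\mathcal F(k)=\lim_{\epsilon\to0^+}\frac1\epsilon\exp\Big[-\frac\pi2\big\langle w_k,|D|\,w_{k+\epsilon}\big\rangle\Big].\tag{7}$$

In terms of $\mathcal F_n(k)=\sqrt{2n}\,/\,[2(2n-k^2)]$, its two limits are

$$\mathcal F\to\mathcal F_M\quad(\gamma\to\infty),\qquad \mathcal F\to c\,\mathcal F_{N_\uparrow}\mathcal F_{N_\downarrow}\quad(\gamma\to0).\tag{8}$$

The first is the known Friedel amplitude of $M$ free fermions [16]. It gives a central contrast $1/(4M)$, and in this limit there is no gain.

The second limit provides a test of the framework. First-order perturbation theory in $c$, with no use of hydrodynamics or the Bethe ansatz, gives the same amplitude and sign. It also gives an in-trap contrast of order $\gamma/N^2$, in agreement with $\nu\to2$. To leading order in $\gamma$, with $\gamma\ln N\ll1$, the gain at the center is

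$$\frac{C(t=\infty)}{C(t=0)}=2\pi N\,\frac{\sqrt{1-P^2}\,\big(1-\sqrt{1-P^2}\,\big)}{P}.\tag{9}$$

One may ask whether the pairs and excess atoms eventually separate, as they do on the lattice. In the continuum they remain mixed. Both are present for $|z|/t<\min[B(0),Q(0)]$, in a local state with two sharp Fermi seas. Local pair correlations therefore keep their algebraic FFLO form. The flow shifts the pair momentum by $2z/t$, which suffices to erase the peaks of the global pair momentum distribution, as seen in Refs. [5,6]. The maxima in Eq. (6) move more slowly than $B(0)$, which is small at small $P$. This accounts for the slow motion reported in Ref. [5].

Finally, we note the limits of these results. They are asymptotic, and the samples of Ref. [5], with $M=2$ and $6$, are too small for a quantitative comparison. We do not compute the prefactor of Eq. (4) at finite time. The final contrast is only of order $1/N$, and it is exponentially suppressed at temperatures well above $\hbar\omega_z/k_B$. A gas of $M$ polarized atoms with no pairs also has a profile of the form (6). The signal thus indicates pairing only where both spins are present, since an ideal mixture has no harmonic at $2q$ there.

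In conclusion, we have turned the numerically observed growth of FFLO spin modulations into a scaling law valid at every attraction and partial polarization. Expansion raises their contrast from $N^{-\nu_0}$ to $N^{-1}$, removes the competing Friedel oscillations, and leaves a permanent pattern of calculable amplitude.

## Methods - Supplementary material

### Bethe ansatz calculation

For a two-component function $h=(h_u,h_b)$ of rapidity, define

$$T=\begin{pmatrix}0&A\\A&A^2\end{pmatrix},\qquad h^{\rm dr}=(1+T\chi)^{-1}h,\qquad U=(1+T\chi)^{-1}T,$$

where $\chi={\rm diag}(\chi_u,\chi_b)$. The kernel $U$ is symmetric. Also $1+T=L^{\mathsf T}L$ with $L=\begin{pmatrix}1&A\\0&1\end{pmatrix}$, so $1+T$ is positive definite and the dressing exists for any seas.

With masses $m=(1,2)$, the density of states is $\varrho=(m/2\pi)^{\rm dr}>0$. The effective velocity obeys $\varrho v=(mk/2\pi)^{\rm dr}$ [13,14]. Equation (2) says $\xi=(1,0)^{\rm dr}$, and we set $\zeta=(0,1)^{\rm dr}$.

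Let $\Lambda_e$ be the Fermi rapidities, with $s_e=+1$ at upper ends and $s_e=-1$ at lower ends. Varying the dressing equation gives

$$\delta h^{\rm dr}(k)=-\sum_e s_e\,U(k,\Lambda_e)\,h^{\rm dr}_e\,\delta\Lambda_e .\tag{S1}$$

*Signs.* The Fourier symbol of $A$ is $e^{-c|\omega|/2}$. Hence $E=A(1+A^2)^{-1}$ has the positive kernel $1/[2c\cosh(\pi k/c)]$. The operator $R=AE=1-(1+A^2)^{-1}$ has a positive kernel of integral $1/2$.

Let $X=h^{\rm dr}$ for constant $h$, and write $\bar\chi=1-\chi$. Substituting $\chi_b=1-\bar\chi_b$ in the equation for $X_b$ and multiplying by $1-R$ gives $X_b=h_b/2-E\chi_uX_u+R\bar\chi_bX_b$. Therefore

$$X_b=h_b\,r-J\chi_uX_u,\qquad X_u=h_u-h_bA\chi_br+K\chi_uX_u,\tag{S2}$$

where

$$r=(1-R\bar\chi_b)^{-1}\tfrac12,\qquad J=(1-R\bar\chi_b)^{-1}E,\qquad K=A\chi_bJ .$$

Their Neumann series show that $r$ and the kernels of $J$ and $K$ are positive. Direct elimination of $X_b$ gives $K=A\chi_b(1+\chi_bA^2\chi_b)^{-1}\chi_bA$, so $\|K\|\le1/2$. Equation (S2) is thus solved by a convergent series with terms of one sign.

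The same elimination gives $U_{uu}=-(1-K\chi_u)^{-1}K$ and $U_{bu}=J(1-\chi_uU_{uu})$. For any two nonempty seas we conclude

$$\xi_u>1,\quad \xi_b<0,\quad \zeta_u<0,\quad \zeta_b>0,\quad U_{uu}<0,\quad U_{ub}>0.\tag{S3}$$

In particular $\nu>1$ wherever both seas are present, at any time.

*Bounds in the trap.* Put $Z_u=X_u(B)$ and $Z_b=X_b(Q)$. Let $U^\pm_{\alpha\beta}=U_{\alpha\beta}(\Lambda_\alpha,\pm\Lambda_\beta)$, with $\Lambda_u=B$ and $\Lambda_b=Q$. Differentiating the dressing equation in $k$ and integrating by parts gives

$$X_\alpha'(\Lambda_\alpha)=\sum_\beta(U^+_{\alpha\beta}-U^-_{\alpha\beta})Z_\beta .$$

Combining this with Eq. (S1), at fixed $Q$,

$$\frac{dZ_u}{dB}=-2U^-_{uu}Z_u+(U^+_{ub}-U^-_{ub})Z_b,\qquad \frac{dZ_b}{dB}=-(U^+_{ub}+U^-_{ub})Z_u .$$

It follows that

$$\frac{d}{dB}(Z_u^2+Z_b^2)=-4U^-_{uu}Z_u^2-4U^-_{ub}Z_uZ_b .\tag{S4}$$

By Eq. (S3), this is positive for both $X=\xi$ and $X=\zeta$.

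To find the large-$B$ limit, eliminate $X_u$ instead. For any $h$,

$$X_b=h_b-A\chi_uh_u-A\bar\chi_uA\chi_bX_b .\tag{S5}$$

For $B>Q$ we have $A\bar\chi_u1\le c/[\pi(B-Q)]$ on the pair sea. Hence $(Z_u,Z_b)\to(h_u,h_b-h_u)$ as $(B-Q)/c\to\infty$.

For $X=\xi$, the sum $Z_u^2+Z_b^2=\nu$ equals 1 at $B=0$ and rises strictly to 2. For $X=\zeta$, it is the exponent of the harmonic at $2\pi\bar\rho_\downarrow$ and rises strictly to 1. This proves both bounds.

### Hydrodynamic calculation

In the trap the Fermi points obey $v_e\,d\Lambda_e/dz=-z$. Each species fills a region $z_-(k)<z<z_+(k)$, bounded by a closed contour in the $(z,k)$ plane. We parametrize the two contours by the travel time $\tau$, with $dz/d\tau=v_e$ and $dk/d\tau=-z$. Their periods are independent of $N$.

Where a sea closes, $\Lambda_e$ and $v_e$ vanish as the square root of the distance. Let $\tau_c$ be the nearest point at which the outer contour passes an edge of the core. For Fermi points at the same $z$,

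$$|v_e/v_{e'}|\le{\rm const}\,\big(1+|\tau-\tau_c|^{-1/2}\big),\tag{S6}$$

where $\tau$ is the position of $e$.

*Mean motion.* We use the height-function method of Ref. [17]. Define

$$\Psi(k;z,t)=\int_{-\infty}^z\chi\varrho\,dz',\qquad Y=\frac{m(z-kt)}{2\pi}-T\Psi .$$

The continuity equation gives $\partial_zY=\varrho$, $\partial_tY=-v\varrho$ and $d\Psi=\chi\,dY$. The occupation $\chi$ is transported with velocity $v$, so it is constant along lines of constant $Y$. With $Y_\pm(k)=Y(k;z_\pm(k),0)$, the solution is therefore

$$\Psi=\min[\max(Y,Y_-),Y_+]-Y_- .\tag{S7}$$

This equation determines $\Psi$ uniquely. It is the minimum condition for a quadratic functional with positive Hessian $1+T$ on the convex set $0\le\Psi\le W$. Here $W=Y_+-Y_-=\int\chi\varrho\,dz$ is the total rapidity distribution.

Since $T\Psi$ is bounded, the local seas at late times lie within $O(1/t)$ of $k=z/t$. Away from the tips $|k|=B(0)$ and $|k|=Q(0)$, we have $\partial_k(Y-Y_\pm)=-mt/2\pi+O(1)$. Each sea is then one interval, with density $W_\alpha(z/t)/t$ at leading order. Both densities are positive for $|z|/t<\min[B(0),Q(0)]$.

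The widths of these intervals are $2\pi\bar S$ and $\pi\bar\rho_\downarrow$. Inserting $a(0)=2/\pi c$ in Eq. (2) gives, at leading order,

$$\xi_b=-\frac{4\bar S}{c},\qquad \xi_u=1+\frac{8\bar S\bar\rho_\downarrow}{c^2},$$

which yields Eq. (5).

*Fluctuations of the count.* Linearizing Eq. (S7) with $\delta Y=-T\delta\Psi$ gives

$$(1+\chi T)\delta\Psi=\sum_\pm\pm\,\theta(Y-Y_\pm)\,\delta Y_\pm .$$

As $\mathcal N=\int\Psi_u\,dk$, it follows that

$$\delta\mathcal N(z,t)=\sum_{\alpha,\pm}\pm\int dk\,f_{\alpha\pm}\,\delta Y_{\alpha\pm},\qquad f_\pm=\xi(k;z,t)\,\theta(Y-Y_\pm).\tag{S8}$$

The function $f$ lives on the initial contours. It jumps by $\pm\xi_e$ at the points that have arrived at $z$ at time $t$, and is smooth elsewhere.

We now express $\delta Y_\pm$ through the initial sound waves. Let $n_e=s_e\varrho_e\,\delta\Lambda_e$ be the number of particles added per unit length at a Fermi point. Let $\varphi=|v_e|n_e$ be the same number per unit $\tau$. At $t=0$,

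$$\delta Y_\pm=\varrho\,\delta z_\pm-\int_{-\infty}^{z_\pm}dz'\sum_eU(k,\Lambda_e;z')\,n_e(z').$$

Counting the states swept by the contour gives $\pm\varrho\,\delta z_\pm\,dk=\varphi\,d\tau$. Hence $\delta\mathcal N=\oint w\varphi\,d\tau$, where at the contour point $(z',\Lambda_e)$

$$w=f-\sum_{\alpha,\pm}\pm\int dk\;\theta\big(z_\pm(k)-z'\big)\,f_{\alpha\pm}(k)\,U_{\alpha e}(k,\Lambda_e;z').\tag{S9}$$

The second term is continuous. Its $\tau$-derivative consists of bounded terms and bounded multiples of $v_e\,d\Lambda_{e'}/dz'=-z'v_e/v_{e'}$. It therefore satisfies the bound (S6). Thus $w$ has the same jumps as $f$, and its derivative between jumps lies in $L^{3/2}$.

### Variance calculation

*Sound waves in the trap.* We linearize $\partial_t\Lambda_e+v_e\partial_z\Lambda_e=-z$. Applying Eq. (S1) to $\varrho$ and $\varrho v$ gives

$$\delta v_e=(\partial_kv)\,\delta\Lambda_e+\varrho_e^{-1}\sum_{e'}U_{ee'}(v_e-v_{e'})\,n_{e'} .$$

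Stationarity, $\partial_z(v\varrho)=z\,\partial_k\varrho$, implies $d(v_e\varrho_e)/dz=\varrho_e(\partial_kv)\,d\Lambda_e/dz$. Multiplying the linearized equation by $v_e\varrho_e$ then gives $\partial_t\varphi=-D\varphi$, with

$$D=\partial_\tau-\Gamma,\qquad(\Gamma\varphi)_e=z\sum_{e'}U_{ee'}\,\frac{v_e-v_{e'}}{|v_{e'}|}\,\varphi_{e'} .\tag{S10}$$

The operator $D$ is independent of $N$. It is antisymmetric for the product $\langle f,g\rangle=\oint fg\,d\tau$, because $U$ is symmetric.

The sound-wave energy is $\pi\int\sum_e|v_e|n_e^2\,dz=\pi\langle\varphi,\varphi\rangle$ [7,10]. A mode of frequency $\omega$ has two real components and zero-point energy $\omega/2$. The ground-state covariance of $\varphi$ is therefore $|D|/4\pi$. At temperature $\Theta$ it acquires the factor $\coth(|D|/2\Theta)$, so the variance gains a term linear in $\Theta$ for $\Theta\gg1$.

Smoothing $\mathcal N$ over the particle spacing rounds each jump of $w$ over $\delta\tau\sim1/N$. This is a frequency cutoff of order $N$. With $G=(\Omega-D)^{-1}$, the spectral representation of $|D|$ gives

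$${\rm Var}\,\mathcal N=\frac1{2\pi^2}\int_0^N d\Omega\,\big[\langle w,w\rangle-\Omega\langle w,Gw\rangle\big]+O(1).\tag{S11}$$

*The logarithm.* First set $\Gamma=0$. The variance is then $\sum_{0<n\lesssim N}n|w_n|^2$, summed over both contours, where $w_n$ are the Fourier coefficients of $w$. A jump $d$ contributes $d^2/(4\pi^2n^2)$ to $|w_n|^2$. Cross terms between different jumps oscillate and have a bounded sum. The continuous part of $w$ has its derivative in $L^{3/2}$. By the Hausdorff-Young inequality, it too contributes a bounded amount.

Next we show that $\Gamma$ changes only the $O(1)$ term. Let $G_0=(\Omega-\partial_\tau)^{-1}$ and $w_\pm=\Omega(\Omega\mp\partial_\tau)^{-1}w$. By Eq. (S6), $\Gamma$ maps bounded functions into $L^{3/2}$, and $\|G_0\Gamma\|_{\infty\to\infty}=O(\Omega^{-1/2})$. Hence $\Omega Gw$ is uniformly bounded for large $\Omega$.

Iterating $G=G_0-G_0\Gamma G$ shows that $\Gamma$ changes the integrand of Eq. (S11) by

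$$\Omega^{-1}\langle w_--w_+,\Gamma w_+\rangle-\Omega^{-1}\langle w_-,\Gamma G_0\Gamma\,\Omega Gw\rangle .$$

We used $\langle w_+,\Gamma w_+\rangle=0$ in the first term. Since $w$ has bounded variation, $\|w_--w_+\|_3=O(\Omega^{-1/3})$. By Hölder's inequality the first term is $O(\Omega^{-4/3})$. The second is $O(\Omega^{-3/2})$. Both are integrable, so

$${\rm Var}\,\mathcal N=\frac{\ln N}{4\pi^2}\sum_e\xi_e^2+O(1).\tag{S12}$$

The Gaussian average $|\langle e^{2\pi i\mathcal N}\rangle|=e^{-2\pi^2{\rm Var}\,\mathcal N}$ now gives Eq. (4). Replacing $\xi$ by $\zeta$ gives the exponent of the pair harmonic. If the coefficient of the FFLO harmonic happened to vanish in the trap, the gain would only be larger.

### Long-time amplitude

As $t\to\infty$ with $z=kt$, the function $f$ becomes the indicator of the part of the $u$ contour with rapidity below $k$. Equation (S9) reduces to

$$w_k=\big(\theta(k-\cdot),0\big)^{\rm dr},$$

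evaluated on the contours. This is the weight of a conserved charge, so the limit does not depend on the intervening evolution. It has two unit jumps.

The local coupling diverges in this limit. The excess atoms become free fermions, and the singlet pairs drop out of $S$. The oscillating part of $S$ is then $O+O^\dagger$, where $O=-\lambda e^{2\pi i\mathcal N}$. The constant $\lambda$ is fixed by the free-fermion correlator $|\langle O(z)O^\dagger(z+\ell)\rangle|=1/(4\pi^2\ell^2)$. For a Gaussian field, this condition reads

$$\lambda^2e^{-4\pi^2{\rm Var}\,\mathcal N}\,e^{4\pi^2{\rm Cov}[\mathcal N(z),\mathcal N(z+\ell)]}=\frac1{4\pi^2\ell^2}.$$

Hence $|\langle O\rangle|=e^{-2\pi^2{\rm Cov}}/(2\pi\ell)$, and the cutoff cancels. Setting $\ell=\epsilon t$ gives Eqs. (6) and (7).

The estimates of the previous section give ${\rm Cov}=-(\ln\epsilon)/2\pi^2+{\rm const}+o(1)$. The limit (7) is therefore finite and positive. By scaling, $\mathcal F\propto N^{-1/2}$ and $W_u\propto N^{1/2}$, so the contrast is of order $1/N$.

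*Strong coupling.* Here $U\to0$, and the $u$ contour is a circle of radius $\sqrt{2M}$. Put $k=\sqrt{2M}\sin\phi$, so that $\epsilon=\sqrt{2M}\cos\phi\,\delta\phi$. The weight is the indicator of an arc of angle $\pi+2\phi$. Using $\sum_{n>0}n^{-1}\cos n\tau=-\ln|2\sin(\tau/2)|$, we find

$${\rm Cov}=\frac{1}{2\pi^2}\ln\frac{2\cos\phi}{\delta\phi}.$$

This gives $\mathcal F=1/(2\sqrt{2M}\cos^2\phi)=\mathcal F_M$.

*Weak coupling.* The $u$ and $b$ contours become circles of radii $\sqrt{2N_\uparrow}$ and $\sqrt{2N_\downarrow}$. Since $B-Q\gg c$, the kernel $U$ between Fermi points is $O(\gamma/\sqrt N)$, and $\Gamma\to0$. The $u$ contour carries a sharp step and contributes the factor $\mathcal F_{N_\uparrow}$, as above.

By Eq. (S5), the weight on the $b$ contour at rapidity $k'$ tends to

$$-\frac12-\frac1\pi\arctan\frac{2(k-k')}{c}.$$

With $k=\sqrt{2N_\downarrow}\sin\phi$, this is a step rounded over $\eta=c/(2\sqrt{2N_\downarrow}\cos\phi)$ in $\tau$. The rounding multiplies $w_n$ by $e^{-|n|\eta}$, so the variance is $(2\pi^2)^{-1}\ln(\cos\phi/\eta)$. The $b$ contour thus contributes the factor $\eta/\cos\phi=c\,\mathcal F_{N_\downarrow}$. This completes Eq. (8).

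### Perturbative calculation

This check is independent of the effective theory. Let $\kappa_\sigma=\sqrt{2N_\sigma-x^2}$, $\theta_\sigma=2\pi\bar{\mathcal N}_\sigma$ and $\mathcal F_\sigma=\mathcal F_{N_\sigma}$, so that $\theta_\sigma'=2\kappa_\sigma$. The Christoffel-Darboux formula and Hermite asymptotics give the ideal-gas density matrix at nearby points:

$$\rho_\sigma(x,x')\simeq\frac{\sin\kappa_\sigma(x-x')}{\pi(x-x')}-\frac{\mathcal F_\sigma}{\pi}\cos\theta_\sigma\Big(\frac{x+x'}2\Big).$$

It has the same form in position and momentum space. To first order in $c$, each spin moves in the Hartree potential of the other. We extract the terms proportional to $\cos(\theta_\uparrow-\theta_\downarrow)=\cos2\pi\bar{\mathcal N}$.

*In the trap.* An $\uparrow$ atom feels the potential $V_0\cos\theta_\downarrow$, with $V_0=c\mathcal F_\downarrow/\pi$. A local plane wave of momentum $\kappa$ is multiplied by

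$$1-\sum_\pm \frac{V_0\,e^{\pm i\theta_\downarrow}}{4\kappa_\downarrow(\kappa_\downarrow\pm\kappa)} .$$

The Friedel term comes from the Fermi level, so it acquires the square of this factor at $\kappa=\kappa_\uparrow$. Subtracting the same expression with the spins exchanged gives

$$\delta S=-\frac{c\,\mathcal F_\uparrow\mathcal F_\downarrow}{\pi}\,\frac{\kappa_\uparrow+\kappa_\downarrow}{2\pi\kappa_\uparrow\kappa_\downarrow(\kappa_\uparrow-\kappa_\downarrow)}\cos2\pi\bar{\mathcal N}.\tag{S13}$$

The corresponding contrast is of order $\gamma/N^2$.

*In flight.* We start from the ideal-gas ground state and integrate the Hartree potential over $0<t<\infty$. The final momentum distribution changes by

$$\delta n_\uparrow(k)=-\frac c\pi\,{\rm P}\!\!\int dp\,dk'\,\frac{\rho_\downarrow(k'+p/2,k'-p/2)\,\rho_\uparrow(k-p,k)}{p\,(k-p/2-k')},$$

where P denotes the principal value. Insert the two oscillating terms. The $k'$ integral is a Hilbert transform and leaves

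$$-\frac{c\,\mathcal F_\uparrow\mathcal F_\downarrow}{\pi^2}\,{\rm P}\!\!\int\frac{dp}p\,\sin(\theta_\downarrow-\kappa_\downarrow p)\cos(\theta_\uparrow-\kappa_\uparrow p).$$

The integral equals $\frac\pi2[\cos(\theta_\uparrow-\theta_\downarrow)-\cos(\theta_\uparrow+\theta_\downarrow)]$. Exchanging the spins reverses the sign of its first term only. Hence

$$\delta n_\uparrow-\delta n_\downarrow=-\frac{c\,\mathcal F_\uparrow\mathcal F_\downarrow}{\pi}\cos2\pi\bar{\mathcal N}.\tag{S14}$$

This agrees with Eqs. (6) and (8) in both amplitude and sign. Dividing by Eq. (S13) at the center gives Eq. (9).

## References

[1] P. Fulde and R. A. Ferrell, Phys. Rev. **135**, A550 (1964); A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP **20**, 762 (1965).

[2] G. Orso, Phys. Rev. Lett. **98**, 070402 (2007); H. Hu, X.-J. Liu, and P. D. Drummond, *ibid.* **98**, 070403 (2007); A. E. Feiguin and F. Heidrich-Meisner, Phys. Rev. B **76**, 220508(R) (2007).

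[3] Y. Liao *et al.*, Nature **467**, 567 (2010).

[4] J. Kajala, F. Massel, and P. Törmä, Phys. Rev. A **84**, 041601(R) (2011).

[5] H. Lu, L. O. Baksmaty, C. J. Bolech, and H. Pu, Phys. Rev. Lett. **108**, 225302 (2012).

[6] C. J. Bolech, F. Heidrich-Meisner, S. Langer, I. P. McCulloch, G. Orso, and M. Rigol, Phys. Rev. Lett. **109**, 110602 (2012).

[7] J. Y. Lee and X. W. Guan, arXiv:1105.3775.

[8] H.-Y. Cui, Y.-H. Yeh, R. G. Hulet, H. Pu, T. Giamarchi, and X.-W. Guan, arXiv:2603.13958.

[9] Y. Brun and J. Dubail, SciPost Phys. **4**, 037 (2018).

[10] P. Ruggiero, P. Calabrese, B. Doyon, and J. Dubail, Phys. Rev. Lett. **124**, 140603 (2020).

[11] B. Sutherland, Phys. Rev. Lett. **80**, 3678 (1998); A. S. Campbell, D. M. Gangardt, and K. V. Kheruntsyan, arXiv:1501.01896.

[12] D. M. Gangardt and M. Pustilnik, arXiv:0709.2374.

[13] M. Gaudin, Phys. Lett. A **24**, 55 (1967); C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967); M. Takahashi, *Thermodynamics of One-Dimensional Solvable Models* (Cambridge University Press, 1999).

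[14] O. A. Castro-Alvaredo, B. Doyon, and T. Yoshimura, Phys. Rev. X **6**, 041065 (2016); B. Bertini, M. Collura, J. De Nardis, and M. Fagotti, Phys. Rev. Lett. **117**, 207201 (2016); B. Doyon, J. Dubail, R. Konik, and T. Yoshimura, *ibid.* **119**, 195301 (2017).

[15] F. D. M. Haldane, Phys. Rev. Lett. **47**, 1840 (1981).

[16] T. M. Garoni, P. J. Forrester, and N. E. Frankel, J. Math. Phys. **46**, 103301 (2005).

[17] B. Doyon, H. Spohn, and T. Yoshimura, Nucl. Phys. B **926**, 570 (2018); F. Hübner and B. Doyon, arXiv:2406.18322 and arXiv:2411.04922. For classical fluctuations treated by the same mapping, see J. Kethepalli *et al.*, arXiv:2505.18093.
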